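\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Absolutely periodic billiard orbits]{Absolutely Periodic Billiard Orbits: Linear Order, Higher Dimensions and Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $C^\infty$-dense set of strictly convex planar domains has, for infinitely many $N$, a billiard orbit with $N$ distinct reflection points whose return map is the identity to order $N-2$. This strengthens a theorem of Callis, in which one order is fixed and the period is not controlled. In any dimension, a strictly convex domain is a limit of domains with absolutely periodic orbits of all finite orders if and only if it is a limit of domains with a stable periodic orbit. This is the case for centrally symmetric domains and for domains near a ball. Finally, for strictly convex domains of any dimension, we prove that the Safarov--Vassiliev conjecture on orbits of infinite order is equivalent to Ivrii's conjecture.
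\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded smooth domain, and let $\mathcal N(\lambda)$ count its Dirichlet eigenvalues up to $\lambda^2$. Weyl predicted that
\[
\mathcal N(\lambda)=C_d|\Omega|\lambda^d-C_d'|\del\Omega|\lambda^{d-1}+o(\lambda^{d-1}).
\]
Ivrii \cite{Iv} proved this formula under a dynamical hypothesis, which he expected to hold always.

\begin{conjecture}[\textbf{Ivrii}]
The periodic billiard orbits in $\Omega$ form a set of measure zero.
\end{conjecture}

This is known for three reflections \cite{Ry,Vo}, for four reflections in the plane \cite{GK}, and for convex analytic domains (see \cite{SV}). A proof for planar domains has recently been announced in \cite{Plane}.

We work in the space $\D_d$ of bounded convex domains in $\R^d$ whose boundary is $C^\infty$ and has positive definite second fundamental form. It carries the $C^\infty$ topology. Let $f$ be the billiard map. We call $z_0$ an $N$-periodic point if $f^N(z_0)=z_0$, and we call its orbit \emph{primitive} if $N$ is the least period. The orbit is \textbf{absolutely periodic of order $n$} if, in local coordinates,
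\[
f^N(z)=z+O(|z-z_0|^{n+1}).
\]
It has \emph{infinite order} if this holds for all $n$. A set of periodic points of positive measure always contains an orbit of infinite order, so the next conjecture from \cite{SV} implies the previous one.

\begin{conjecture}[\textbf{Safarov--Vassiliev}]
No Euclidean billiard has an absolutely periodic orbit of infinite order.
\end{conjecture}

Callis \cite{Ca} proved that, for each fixed $n$, the domains with an orbit of order $n$ are dense in $\D_2$. He proposed this as a step toward a counterexample. His proof adapts the unfolding of homoclinic tangencies in \cite{GTS}. It produces an iterate of an elliptic orbit and gives no relation between the order and the period. Our first result gives all orders in one domain, on primitive orbits, with the order growing as fast as the period.

\begin{theorem}\label{t1}
There is a dense set of domains $\Omega\in\D_2$ with the following property. For infinitely many $N$, the domain $\Omega$ has an $N$-periodic orbit which has $N$ distinct reflection points and is absolutely periodic of order $N-2$.
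\end{theorem}

Call a periodic orbit \emph{stable} if its linearized return map, and every symplectic matrix close to it, has bounded powers. Our second result says that in any dimension the only obstruction to density is a linear one.

\begin{theorem}\label{t2}
For $d\ge2$ and $\Omega\in\D_d$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is a limit of domains with a stable periodic orbit.
\item[(b)] $\Omega$ is a limit of domains with an absolutely periodic orbit of order $1$.
\item[(c)] $\Omega$ is a limit of domains each of which has a sequence of primitive absolutely periodic orbits, of orders $n_i\to\infty$ and periods $N_i$, with
\[
\liminf_{i\to\infty}\frac{\log n_i}{\log N_i}\ge\frac1{d-1}.
\]
\end{enumerate}
These conditions hold if $d=2$, if $\Omega$ is centrally symmetric, or if all principal radii of curvature of $\del\Omega$ are smaller than the minimal width of $\Omega$.
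\end{theorem}

The last class is a $C^2$-open set containing the balls. It is natural to ask next whether the order can be made infinite. We show that this is exactly as hard as disproving Ivrii's conjecture.

\begin{theorem}\label{t3}
For fixed $d\ge2$ and $N\ge2$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $n$, some domain in $\D_d$ has an $N$-periodic orbit that is absolutely periodic of order $n$.
\item[(b)] Some domain in $\D_d$ has an $N$-periodic orbit of infinite order.
\item[(c)] In some domain in $\D_d$ the $N$-periodic points have positive measure.
\item[(d)] In some domain in $\D_d$ the $N$-periodic points have nonempty interior.
\end{enumerate}
In particular, Conjectures 1 and 2 are equivalent on $\D_d$.
\end{theorem}

Let $n(N)$ be the supremum of the orders of $N$-periodic orbits in all domains of $\D_2$.

\begin{corollary}
We have $n(N)\ge N-2$ for every odd $N\ge3$. If Ivrii's conjecture holds on $\D_2$, as announced in \cite{Plane}, then $n(N)<\infty$ for every $N$, and the Safarov--Vassiliev conjecture holds on $\D_2$.
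\end{corollary}

Thus, granting \cite{Plane}, Theorem \ref{t1} has no version with infinite order, nor one with unbounded orders and bounded periods. Nothing else in this paper depends on \cite{Plane}, and we claim no priority for the planar case of Conjecture 2. We do not prove either conjecture for $d\ge3$.

\begin{center}\textbf{Related work}\end{center}

Our proofs use neither homoclinic tangencies nor the theorem of \cite{Ca}, but several ingredients have predecessors. The control of a jet of the planar return map by the jets of sufficiently many mirrors is Theorem 2 of \cite{Ca}. The Hamiltonian generated by moving a mirror is studied in \cite{Gl}. Birkhoff invariants are adjusted through the jet of a mirror in \cite{DOP,Tr}, and linear perturbations of multidimensional billiards are treated in \cite{BDLGT}. Gelfreich and Turaev \cite{GT} use resonances near an elliptic point of an area-preserving map to produce highly degenerate dynamics. In the plane we start from the rational caustics of Kaloshin and Zhang \cite{KZ}.

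The closest predecessor of Theorem \ref{t3} is the reduction in \cite{GK} from a set of positive measure to an open set for piecewise analytic mirrors. Our version starts from single orbits of finite order and stays within $\D_d$.

Sections \ref{s2} and \ref{s3} contain preliminaries, and Section \ref{s4} outlines the construction. Theorem \ref{t3} is proved in Section \ref{s9}, independently of the other two theorems.

\section{Billiard maps and stable orbits}\label{s2}

Put $\nu=d-1$. We let the billiard act on the space of oriented lines. This is a symplectic manifold of dimension $2\nu$ which does not depend on $\Omega$. A \emph{mirror} is a germ of hypersurface.

Consider an $N$-periodic orbit with reflection points $x_j$, $j\in\Z/N$. Let $l_j=|x_{j+1}-x_j|$, let $\phi_j$ be the angle of incidence measured from the normal, and put $c_j=2\cos\phi_j>0$. A reflection point is \emph{simple} if it occurs only once among $x_0,\dots,x_{N-1}$. An orbit with a simple reflection point is primitive.

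If $R_j$ is the reflection in the mirror at $x_j$, the \emph{return map} is $F=R_{N-1}\circ\dots\circ R_0$. It is conjugate to $f^N$. In a Darboux chart centered at the line arriving at $x_0$, it is a symplectic germ at the origin of $E=\R^{2\nu}$. Let
\[
\xi_j:E\to T_{x_j}\del\Omega
\]
be the derivative of the $j$-th reflection point with respect to the initial line. Each $\xi_j$ is onto and has Lagrangian kernel, and $(\xi_0,\xi_1)$ is injective.

Identify the orthogonal complements of successive edges with $\R^\nu$ by reflecting in the tangent hyperplanes. The components $\zeta_j$ of the $\xi_j$ orthogonal to the edges then satisfy the Jacobi equation
\begin{equation}\label{jac}
\frac{\zeta_{j+1}}{l_j}+\frac{\zeta_{j-1}}{l_{j-1}}=B_j\zeta_j,\qquad
B_j=\Big(\frac1{l_{j-1}}+\frac1{l_j}\Big)I-K_j .
\end{equation}
Here $K_j$ is $c_j$ times the second fundamental form at $x_j$, carried to $\R^\nu$ by the projection along the edge. One turn around the orbit gives a holonomy $T\in O(\nu)$, and $B_{j+N}=TB_jT^{-1}$. The eigenvectors of $dF$ with eigenvalue $\lambda$ correspond to the solutions with $\zeta_{j+N}=\lambda T\zeta_j$.

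A stable orbit does not have the multiplier $1$, since a small transvection along a fixed vector would create unbounded powers. Hence stable orbits persist and stay stable under perturbation. An orbit whose multipliers are simple and of modulus one is stable.

Let $M$ be a symplectic map of $E$ with simple eigenvalues of modulus one. There are linear coordinates $z_k=\sqrt{2I_k}\,e^{i\theta_k}$, with $(\theta,I)$ canonical, in which $M$ multiplies $z_k$ by $e^{2\pi i\alpha_k}$. A linear map $\xi:E\to\R^\nu$ has the form $\xi(z)=\sum_k\operatorname{Re}(z_ke_k)$ with $e_k\in\C^\nu$. We call $(M,\xi)$ \textbf{full} if the map
\[
Q:\R^\nu\to\R^\nu,\qquad Q_k(a)=|\ip a{e_k}|^2,
\]
has nonzero Jacobian somewhere. This is an open condition. It holds when the $e_k$ are nonzero multiples of a real basis, and so it always holds when $\nu=1$ and $\xi\neq0$.

A \textbf{seed} is a periodic orbit such that $x_0$ is simple, the multipliers are simple and of modulus one, and $(dF,\xi_0)$ is full.

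\section{The return map's relation to the mirrors and the spanning condition}\label{s3}

If a mirror moves with normal velocity $u_t$, its reflection map $R_t$ satisfies
\begin{equation}\label{var}
\frac{d}{dt}R_t=dR_t(X_{h_t}),\qquad h_t=2\cos\phi\cdot u_t(x).
\end{equation}
Here $x$ and $\phi$ are the point and the angle at which the incoming line meets the mirror at time $t$, and $X_h$ is the Hamiltonian vector field, with a suitable sign convention. Indeed, $R_t$ is generated by the length of the broken ray between two transversals. This length is stationary in the reflection point, so its $t$-derivative is $2\cos\phi\cdot u_t(x)$.

We write the mirror at $x_j$ as a graph over its tangent hyperplane, and perturb it by adding a function to the graph. Suppose that the added functions begin with homogeneous polynomials $u_j$ of degree $k\ge2$. The polygon remains an orbit, and by \eqref{var} the new return map is
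\begin{equation}\label{jet}
F\circ(\id+X_g+\dots),\qquad g=\sum_jc_j\,u_j\circ\xi_j .
\end{equation}
For $k\ge3$ the omitted terms are $O(|z|^k)$. For $k=2$ they are $O(|z|^2)+O(\|u\|^2|z|)$. If $k=2$ and only one reflection is changed, the linear part of the second factor is exactly the shear $\id+X_g$.

A set $\J$ of indices is \textbf{$k$-spanning} if every homogeneous polynomial of degree $k$ on $E$ is a sum $\sum_{j\in\J}u_j\circ\xi_j$. Put $\Lambda_j=\{a\circ\xi_j: a\text{ linear}\}\subset E^*$. Powers of linear forms span the homogeneous polynomials. So, by duality, $\J$ is $k$-spanning if and only if no nonzero form of degree $k$ on $E^*$ vanishes on all the $\Lambda_j$, $j\in\J$. The condition is open, and it implies $k'$-spanning for $k'\le k$.

\begin{lemma}\label{span}
\begin{enumerate}
\item[(a)] If $d=2$ and $\xi_0,\dots,\xi_{N-1}$ are pairwise non-proportional, then they are $(N-1)$-spanning.
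\item[(b)] Let $(M,\xi)$ be full, with $\alpha_k=\pm1/m_k$ for distinct odd primes $m_1,\dots,m_\nu$. Then the maps $\xi M^i$, $0\le i<m_1\cdots m_\nu$, are $k$-spanning whenever $2k<\min_j m_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nonzero binary form of degree $N-1$ cannot vanish on $N$ lines.

(b) Identify $b\in\C^\nu$ with the linear form $\sum\operatorname{Re}(z_jb_j)$. Then $a\circ\xi$ corresponds to $b_j=\ip a{e_j}$. Let a form $P$ of degree $k$ vanish on all the subspaces in question. The function $P(e^{it_1}b_1,\dots,e^{it_\nu}b_\nu)$ is a trigonometric polynomial of degree at most $k$ in each $t_j$. By the Chinese remainder theorem it vanishes whenever $t_j\in2\pi\Z/m_j$ for all $j$. Hence it vanishes identically. So $P(b)=0$ whenever $(|b_j|^2)_j\in Q(\R^\nu)$. By fullness these $b$ form a set with nonempty interior, and $P=0$.
\end{proof}

\section{Overview of the proofs of Theorems 1 and 2}\label{s4}

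\begin{framed}
\begin{center}\textbf{Outline of proof}\end{center}
\begin{enumerate}
\item \emph{(Finding a seed.)} We perturb the domain so that it has a seed. This is Section \ref{s5}.
\item \emph{(Creating a rotation.)} We place a shallow potential well on a small resonant torus near the seed. After rescaling, the return map is close to a flow of harmonic oscillators. We tune the well so that its jet is a rational rotation. This is Section \ref{s6}.
\item \emph{(Separating the reflection points.)} We unfold an iterate of the new orbit into a primitive orbit. This is Section \ref{s7}.
\item \emph{(Raising the order.)} We use the high derivatives of the mirrors, which can be changed freely at no cost in a fixed $C^r$ norm. This is Section \ref{s8}.
\end{enumerate}
\end{framed}

These steps are the following four lemmas. We measure a perturbation by the change in the radial function of the domain about a fixed interior point.

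\begin{lemma}\label{seed}
\begin{enumerate}
\item[(a)] A domain is a limit of domains with a stable orbit if it has an absolutely periodic orbit of order $1$, if it is centrally symmetric, or if its principal radii of curvature are smaller than its minimal width.
\item[(b)] A domain with a stable orbit is a limit of domains with a seed.
\item[(c)] Every domain in $\D_2$ is a limit of domains with a seed of odd period all of whose reflection points are simple.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{rot}
Let $O$ be a seed of period $q$, let $U$ be a neighborhood of $x_0$, and let $r\ge2$ and $\eps>0$. There is an odd prime $m$ with the following property. For every large integer $\mu$ there is a perturbation, supported in $U$ and of $C^r$ size less than $\eps$, which keeps $O$ as a seed and creates a $qm$-periodic orbit $O'$ such that:
\begin{enumerate}
\item[(i)] $O'$ tends to the $m$-fold iterate of $O$ as $\mu\to\infty$. It avoids $x_0$, and its first reflection point is simple. If all reflection points of $O$ are simple, then $O'$ avoids them and all its reflection points are simple.
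\item[(ii)] The $2r$-jet of its return map $G$ is conjugate to a product of rotations through angles $\pm2\pi/m_k$, where $m_1,\dots,m_\nu$ are distinct primes in $[\mu,2\mu]$.
\item[(iii)] The pair $(dG,\xi_0)$ of $O'$ is full.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{sep}
Let $r\ge2$, and let $O'$ be a $q'$-periodic orbit with return map $G$. Suppose that $dG$ has order $m'$ and that $G^{m'}=\id+O(|z|^{2r+1})$. Choose some simple reflection points of $O'$. Let $\J$ index all visits to them by the $m'$-fold iterate, and suppose that $\J$ is $k$-spanning with $k\ge r+1$.

Then an arbitrarily $C^r$-small perturbation, supported arbitrarily near the chosen points, creates a $q'm'$-periodic orbit arbitrarily close to the iterate and absolutely periodic of order $r$. For this orbit $\J$ is $k$-spanning and the points $x_j$, $j\in\J$, are simple.
\end{lemma}

\begin{lemma}\label{raise}
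Let an $N$-periodic orbit be absolutely periodic of order $r\ge1$. Suppose that $\J$ is $k$-spanning with $k\ge r+1$, and that the points $x_j$, $j\in\J$, are simple. Then an arbitrarily $C^{r+1}$-small perturbation, supported arbitrarily near these points, makes the same polygon absolutely periodic of order $k-1$. If $d=2$, $N$ is odd and $\J=\Z/N$, we can obtain order $N-2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}]
Clearly (c) implies (b). Lemma \ref{seed} shows that (b) implies (a), and it gives the last sentence of the theorem. To prove that (a) implies (c), Lemma \ref{seed}(b) lets us start from a domain $\Omega_0$ with a seed $O$.

Fix $r_0\ge2$ and a small $\eps>0$. We construct domains $\Omega_i$ in which $O$ is still a seed, together with orbits $O_1,\dots,O_i$ that avoid $x_0$. Given $\Omega_{i-1}$, choose a neighborhood $U_i$ of $x_0$, inside the previous one, whose closure contains no reflection point of $O_1,\dots,O_{i-1}$. Put $r=r_0+i$ and apply Lemma \ref{rot} in $U_i$.

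Let $m'=m_1\cdots m_\nu$, and let $\J$ index the visits of the $m'$-fold iterate of $O'$ to its first reflection point. By Lemma \ref{span}(b), $\J$ is $k$-spanning for $k=\lfloor(\mu-1)/2\rfloor$, and $k\ge r+1$ when $\mu$ is large. Lemmas \ref{sep} and \ref{raise} give a primitive orbit $O_i$, avoiding $x_0$, with order and period
\[
n_i=k-1,\qquad N_i=qmm'\le qm(2\mu)^\nu .
\]
Since $m$ does not depend on $\mu$, we can take $\mu$ so large that $n_i\ge i$ and $\log n_i/\log N_i\ge1/\nu-1/i$. We take the last two perturbations supported in $U_i\setminus\{x_0\}$, and we make the total change smaller than $2^{-i}\eps$ in $C^{r_0+i}$. This defines $\Omega_i$.

The domains $\Omega_i$ converge in $C^\infty$ to a domain of $\D_d$ within $\eps$ of $\Omega_0$ in $C^{r_0}$. Near the reflection points of $O_i$ the limit coincides with $\Omega_i$, so it has all the orbits $O_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
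Start from a seed given by Lemma \ref{seed}(c) and run the same induction. Now let $U_i$ be a neighborhood of all reflection points of $O$, and keep the orbits $O_i$ and the last two perturbations away from all these points. Lemma \ref{rot}(i) allows this, and it also lets us choose every reflection point of $O'$ in Lemma \ref{sep}. The period $N_i=qmm_1$ is odd and arbitrarily large. The last assertion of Lemma \ref{raise} gives order $N_i-2$.
\end{proof}

Being absolutely periodic of order $n$ depends only on the $(n+1)$-jets of the mirrors. The radial function can be approximated in $C^\infty$ by polynomials having the same finite jets at finitely many points. So if only finitely many of the orbits in Theorems \ref{t1} and \ref{t2} are required, the approximating domains can be taken analytic.

\section{Finding a seed}\label{s5}

\begin{proof}[Proof of Lemma \ref{seed}(a)]
Suppose that $dF=\id$. Add $t|x|^2$, with a cutoff, to the mirror at each reflection point. By \eqref{jet} the new linear part is $\exp(tX_{P+O(t)})$, where the quadratic form $P=\sum c_j|\xi_j|^2$ is positive definite. For small $t>0$, every symplectic matrix near this one is the time-one map of a positive definite quadratic Hamiltonian. So the orbit is stable.

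In the other two cases, let $L$ be the minimal width. It is attained by a chord normal to the boundary at both ends, which is a $2$-periodic orbit. Let $\mathsf R_0,\mathsf R_1$ be the matrices of radii of curvature at the ends. The Hessian of the width function at its minimum is $\mathsf R_0+\mathsf R_1-LI\ge0$. Put $g_j=I-L\mathsf R_j^{-1}$. Then \eqref{jac} reads $\zeta_{j+1}+\zeta_{j-1}=2g_j\zeta_j$, and $T=I$. The multipliers therefore satisfy $\lambda+\lambda^{-1}=4\gamma-2$, where $\gamma$ runs over the eigenvalues of $g_1g_0$. It suffices to make these distinct numbers in $(0,1)$ by a small change of curvature.

If $\Omega$ is centrally symmetric, then $g_0=g_1$ has its eigenvalues in $[-1,1)$, so this is possible. If $\mathsf R_j<LI$, then $a_j=-g_j$ is positive definite. The inequality $(I+a_0)^{-1}+(I+a_1)^{-1}\ge I$ is equivalent to $a_0\le a_1^{-1}$. Thus $g_1g_0$ is similar to the symmetric matrix $a_1^{1/2}a_0a_1^{1/2}$, whose eigenvalues lie in $(0,1]$. A small change of $a_0$ completes the proof.
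\end{proof}

\begin{proof}[Proof of Lemma \ref{seed}(b)]
We may take the stable orbit primitive, of period $q$. Stojanov \cite{St} proved that, for a residual set of smooth domains, every primitive periodic orbit is of one of two kinds. Either its reflection points are distinct, or it runs back and forth between two perpendicular reflections at $x_0$ and $x_{q/2}$, with $x_{-j}=x_j$ and with $x_0,\dots,x_{q/2}$ distinct. Since stability is open, we may assume this. In both cases $x_0$ is simple.

In the first case, small changes of curvature vary $B_0,\dots,B_{q-1}$ freely. In the second case $T=I$, and the only restriction is $B_{-j}=B_j$. The linear return map $M$ depends polynomially on these parameters. We must show that a dense set of parameters gives simple multipliers and a full pair.

Allow the parameters to be complex. When $M$ has simple eigenvalues $\lambda_k^{\pm1}$, let $e_k^\pm$ be the $\zeta_0$-components of the eigenvectors, and put $Q_k(a)=\ip a{e_k^+}\ip a{e_k^-}$, using the bilinear pairing. Whether the Jacobian of $Q$ vanishes identically does not depend on the labeling or normalization of the eigenvectors. For real stable parameters, its non-vanishing is fullness. The complement of the discriminant is connected, and the eigenvectors are locally holomorphic on it. By the identity theorem, it is enough to find one parameter with simple eigenvalues and nonzero Jacobian.

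Take $B_j=tC_j$ and let $t\to\infty$. Put $\ell=\prod l_j$ and $C=T^{-1}C_{q-1}\cdots C_1$. Solving \eqref{jac} forward in the coordinates $(\zeta_0,\zeta_{-1})$, and backward in the coordinates $(\zeta_0,\zeta_1)$, gives respectively
\[
\frac{M}{\ell t^q}\to\begin{pmatrix}CC_0&0\\0&0\end{pmatrix},\qquad
\frac{M^{-1}}{\ell t^q}\to\begin{pmatrix}C^{\top}C_0&0\\0&0\end{pmatrix}.
\]
Write $T^{-1}=S_1S_2$ as a product of two symmetric orthogonal matrices, taking $S_1=S_2=I$ in the second case. Let $D$ be symmetric, commute with $S_1$, and have distinct positive eigenvalues. Choose $C_0=S_1D$, $C_1=S_2$ and $C_j=I$ otherwise. This choice is admissible in both cases, and $CC_0=C^\top C_0=D$. For large $t$ the eigenvalues of $M$ are simple. After normalization, both $e_k^+$ and $e_k^-$ tend to the $k$-th eigenvector of $D$. So the Jacobian of $Q$ is nonzero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{seed}(c)]
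First approximate the domain by an analytic one. By \cite[Theorem 1.1]{KZ}, an analytic domain in $\D_2$ is the $C^\infty$ limit, as $q\to\infty$, of domains whose billiard map has a smooth invariant graph of periodic points with rotation number $1/q$. Take $q$ large and odd. An orbit on this graph is a convex $q$-gon, so its reflection points are simple.

Use the frames formed by the tangent to the graph and the vertical. By the twist property each $df$ is upper triangular, with positive entries on and above the diagonal. Hence $dF=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ with $\beta>0$. By \eqref{jet}, a change of curvature at $x_0$ multiplies $dF$ by $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$, with $t$ any small number. The trace becomes $2+\beta t$, so small $t<0$ gives a seed.
\end{proof}

\section{Creating a rational rotation to order $2r$}\label{s6}

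In this section we prove Lemma \ref{rot}. Put $K=2r+3$.

\subsection*{Step 1: the frequencies and the torsion}
The average of $\ip a{\xi_0(z)}^2$ over the angles $\theta$ is $\sum Q_k(a)I_k$. So, by \eqref{jet}, adding $t\ip ax^2$ to the mirror at $x_0$ moves the frequency vector $\alpha$ with velocity a fixed nonzero multiple of $Q(a)$. By fullness these vectors span $\R^\nu$. Thus $\alpha$ is a submersive function of the curvature at $x_0$.

By a small change of this curvature we arrange that $m\alpha\in\Z^\nu$ for an odd prime $m$, and that $\ip k\alpha\notin\Z$ for all $k\in\Z^\nu$ with $0<|k|\le K+1$. Then $M=dF$ has order $m$, and $M^i-I$ is invertible for $0<i<m$.

Let $\frac12\ip{AI}I$ be the quadratic term of the Birkhoff normal form. Adding $t\ip ax^4$ to the mirror changes it by $tc_0$ times the average of $\ip a{\xi_0}^4$. This average is
\[
\tfrac38\Big(2\big(\textstyle\sum_k s_k\big)^2-\sum_k s_k^2\Big),\qquad s_k=2Q_k(a)I_k .
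\]
It is a nondegenerate form in $I$ if all $Q_k(a)\ne0$. So a further small perturbation makes $A$ invertible. We take both perturbations supported in $U$, of total size less than $\eps/2$, and so small that $O$ remains a seed. From now on $m$ is fixed.

\subsection*{Step 2: a small resonant torus}
Choose a smooth family of changes of curvature at $x_0$, supported in $U$, with frequency vectors $\alpha+\delta$. In Birkhoff coordinates depending smoothly on $\delta$,
\[
F_\delta^m=\exp X_{g_\delta}+O(|z|^{K+1}),\qquad
g_\delta(I)=2\pi m\ip\delta I+\tfrac m2\ip{A_\delta I}I+\dots,
\]
where $g_\delta$ is a polynomial and $A_0=A$.

Fix $z^*\in E$, with all $z_k^*\ne0$, which satisfies two conditions.
\begin{itemize}
\item For each $0\le j<q$, the vectors $\xi_j(M^iz^*)$, $0\le i<m$, are nonzero and distinct.
\item The matrix $\del\xi_0/\del\theta$ is invertible at $z^*$.
\end{itemize}
Each condition fails only on a proper algebraic subset. For the first this follows from the invertibility of $M^i-I$. For the second, the columns of the matrix are $\operatorname{Re}(iz_ke_k)$. They equal $\frac12\nabla Q_k(a)$ when $iz_k=\overline{\ip a{e_k}}$, so fullness applies.

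Let $I^*$ be the actions of $z^*$, and let $\rho>0$ be small. The implicit function theorem gives $\delta=O(\rho^2)$ with $\nabla g_\delta(\rho^2I^*)=0$. Write $z=\rho Z$. Let $I^*+J$ be the actions of $Z$, and measure its angles $\theta$ from $z^*$. With $B=mA$, the map $F_\delta^m$ becomes
\begin{equation}\label{twist}
(\theta,J)\mapsto\big(\theta+\rho^2(B+O(\rho^2))J,\ J\big)+O(\rho^{2r+3}).
\end{equation}
In this section all error terms are bounded, together with any fixed number of derivatives, on a fixed neighborhood of the origin in the displayed variables. This includes derivatives in the parameter $w$ introduced below.

\subsection*{Step 3: the potential well}
Choose a small ball around $\xi_0(z^*)$ whose closure avoids $0$ and the points $\xi_0(M^iz^*)$, $0<i<m$. For a smooth function $V$ supported in this ball, add
\[
u(x)=\rho^{2r+4}V(x/\rho)
\]
to the mirror at $x_0$. Its $C^r$ norm is $O(\rho^{r+4})$, and it vanishes near $x_0$. The orbit of $\rho Z$ has reflection points $x_j+\rho\,\xi_j(M^iZ)+O(\rho^2)$. So, for $Z$ near $z^*$, only the first of its $qm$ reflections is affected. The new map is $G=F_\delta^m\circ\psi$, where $\psi$ is obtained by integrating \eqref{var}.

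For the mirrors given by $tu$, $0\le t\le1$, the line $\rho Z$ arrives at the point $\rho(\xi_0(Z)+O(\rho))$, with $2\cos\phi=c_0+O(\rho)$. Thus $h_t=\rho^{2r+4}(c_0V\circ\xi_0+O(\rho))$. The symplectic form is $\rho^2$ times the standard form in $(\theta,J)$, and therefore
\begin{equation}\label{kick}
\psi=\id+\rho^{2r+2}X_{c_0V\circ\xi_0}+O(\rho^{2r+3}).
\end{equation}
Let $W(\theta)$ be the restriction of $c_0V\circ\xi_0$ to $J=0$. Since $\del\xi_0/\del\theta$ is invertible, we can prescribe $W$ near $0$ by choosing $V$, with $V$ linear in $W$.

Put $J=\rho^rP$ and $\tau=\rho^{r+2}$. Combining \eqref{twist} and \eqref{kick} gives
\begin{equation}\label{flow}
G(\theta,P)=(\theta,P)+\tau\big(BP,-\nabla W(\theta)\big)+O(\tau\rho).
\end{equation}
The map $G$ is symplectic in these coordinates. After a linear change of $\theta$ and the dual change of $P$, we may assume that $B=\operatorname{diag}(\sigma_k)$ with $\sigma_k=\pm1$. Take
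\[
W_w=\sum_{1\le|\gamma|\le r}w_\gamma\theta^{2\gamma},\qquad H_w=\tfrac12\sum_k\sigma_kP_k^2+W_w(\theta).
\]
Fix rationally independent numbers $\omega_k\in(1,2)$. We let $w$ range near the point $w^0$ for which $W_{w^0}=\frac12\sum\sigma_k\omega_k^2\theta_k^2$.

\subsection*{Step 4: tuning the well}
By \eqref{flow} and the implicit function theorem, applied to $(G-\id)/\tau$, the map $G$ has a fixed point within $O(\rho)$ of the origin. Translate it to the origin. The $2r$-jet of $G$ is then close to the identity in the Lie group of symplectic $2r$-jets. Its logarithm is $\tau X_{H_{\rho,w}}$, where $H_{\rho,w}$ is a polynomial with terms of degrees $2,\dots,2r+1$. By \eqref{flow},
\[
H_{\rho,w}=H_w+O(\rho)
\]
in $C^1$ with respect to $w$.

Let $\mathcal B_\rho(w)$ be the Birkhoff normal form of $H_{\rho,w}$ through degree $2r+1$, and let $\mathcal B_0(w)$ be that of $H_w$. These are polynomials of degree at most $r$ in the actions, without constant term. The normal form is a smooth function of the Hamiltonian near the nonresonant point $H_{w^0}$. Hence $\mathcal B_\rho\to\mathcal B_0$ in $C^1$ near $w^0$.

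We have $\mathcal B_0(w^0)=\sum\sigma_k\omega_kI_k$. Since $H_{w^0}$ is quadratic, $\del\mathcal B_0/\del w_\gamma$ at $w^0$ is the average of $\theta^{2\gamma}$ over its invariant tori. This is a positive multiple of $I^\gamma$. So $d\mathcal B_0(w^0)$ is invertible, and for small $\rho$ the map $\mathcal B_\rho$ has a local inverse on a fixed neighborhood of $\mathcal B_0(w^0)$.

Given a large $\mu$, define $\rho$ by $\tau=\pi/\mu$. By the prime number theorem there are primes $m_k=(1+o(1))2\mu/\omega_k$. They are distinct and lie in $[\mu,2\mu]$. Choose $w=w^0+o(1)$ such that
\[
\mathcal B_\rho(w)=\sum_k\sigma_k\frac{2\pi}{\tau m_k}I_k .
\]
Let $O'$ be the orbit of the fixed point. Then (ii) holds. The fixed point has $Z=z^*+O(\rho)$, so (i) follows from the choice of $z^*$.

As $\mu\to\infty$, the invariant planes of $dG$ and their complex coordinates converge to those of $H_{w^0}$. The derivative of the first reflection point with respect to $(\theta,P)$, divided by $\rho$, converges to an invertible linear function of $\theta$ alone. So the limiting vectors $e_k$ are nonzero multiples of a real basis, and (iii) holds for large $\mu$. The perturbations in Steps 2 and 3 tend to zero in $C^r$, which completes the proof. \qed

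\section{Separating the reflection points}\label{s7}

\begin{proof}[Proof of Lemma \ref{sep}]
Put $N=q'm'$. For $0<i<m'$, the image of $dG^i-I$ is a nonzero symplectic subspace. It is therefore not contained in any of the Lagrangian subspaces $\ker\xi_j$. Hence there is $z^*\in E$ such that, for each chosen point $x_j$, the vectors $\xi_j(dG^iz^*)$, $0\le i<m'$, are distinct.

Let $x_j(s)$, $0\le j<N$, be the reflection points of the orbit of $sz^*$. For small $s>0$, each $x_j(s)$ with $j\in\J$ is at distance at least $cs$ from all the others, where $c>0$ is constant.

For the moment, treat the $N$ mirrors of the iterate as independent. For $j\in\J$, add to the $j$-th mirror a polynomial $w_j$ with terms of degrees $1,\dots,r+1$. Let $F_w$ be the resulting composition of $N$ reflections, and let $\Psi(s,w)$ be the $r$-jet at $0$ of
\[
z\mapsto F_w(sz^*+z)-sz^* .
\]
This is a smooth map into the manifold of $r$-jets of symplectic germs with source $0$ and arbitrary target, and $\Psi(0,0)=\id$. The tangent space at $\id$ consists of the Hamiltonians with terms of degrees $1,\dots,r+1$.

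By \eqref{var}, the derivative $\del_w\Psi(0,0)$ sends homogeneous polynomials $w_j$ of a given degree to $\sum c_jw_j\circ\xi_j$ plus terms of higher degree. So it is block triangular, and it is onto by the spanning hypothesis. Moreover $\Psi(s,0)=\id+O(s^{r+1})$, because $F_0=\id+O(|z|^{2r+1})$. The implicit function theorem gives $w=O(s^{r+1})$ with $\Psi(s,w)=\id$.

Now multiply each $w_j$ by a cutoff at scale $s$, equal to $1$ within $cs/10$ of $x_j(s)$ and supported within $cs/3$ of it. The supports are disjoint, so this defines a perturbation of the domain. Its $C^r$ size is $O(s^{r+1}s^{-r})=O(s)$. The reflection points move by $O(s^{r+1})$. Those with indices in $\J$ therefore stay where their cutoffs equal $1$, and the others stay outside the supports.

So the germ of the true return map at $sz^*$ is $F_w$, and the orbit is absolutely periodic of order $r$. Its maps $\xi_j$ converge to those of the iterate as $s\to0$, so $\J$ is still $k$-spanning.
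\end{proof}

\section{Raising the order}\label{s8}

\begin{proof}[Proof of Lemma \ref{raise}]
Suppose that the orbit has order $n$, where $r\le n\le k-2$. Since $F$ is symplectic,
\[
F=\id+X_g+O(|z|^{n+2})
\]
with $g$ homogeneous of degree $n+2$. Write $-g=\sum_{j\in\J}c_ju_j\circ\xi_j$, with $u_j$ homogeneous of degree $n+2$. Add $\chi(x/s)u_j(x)$ to the mirror at $x_j$, where $\chi$ is a cutoff equal to $1$ near $0$. By \eqref{jet} the orbit now has order $n+1$. The $C^{r+1}$ size of the perturbation is $O(s^{n+1-r})$, which tends to $0$ with $s$. The $\xi_j$ are unchanged, so finitely many such steps give order $k-1$.

Now let $d=2$, let $N$ be odd, and let $\J=\Z/N$. By Lemma \ref{span}(a) and the first part, it suffices to make the $\xi_j$ pairwise non-proportional while keeping order $r$.

Regard the $\zeta_j$ as elements of $E^*$. They satisfy $\zeta_{j+N}=T\zeta_j$, where $T=\pm1$. By \eqref{jac}, $\zeta_j\wedge\zeta_{j+1}/l_j$ is nonzero and independent of $j$. Choose nearby forms $\tilde\zeta_j$, with $\tilde\zeta_{j+N}=T\tilde\zeta_j$, which are pairwise non-proportional for $0\le j<N$. Since $N$ is odd, the equations
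\[
t_jt_{j+1}=\frac{\zeta_j\wedge\zeta_{j+1}}{\tilde\zeta_j\wedge\tilde\zeta_{j+1}},\qquad j\in\Z/N,
\]
have a solution with all $t_j$ close to $1$. Put $\zeta_j'=t_j\tilde\zeta_j$. Then
\[
\Big(\frac{\zeta'_{j+1}}{l_j}+\frac{\zeta'_{j-1}}{l_{j-1}}\Big)\wedge\zeta'_j=0 .
\]
So the $\zeta'_j$ solve \eqref{jac} with coefficients $B'_j$ close to $B_j$. Realize these coefficients by small changes of curvature, using fixed cutoffs. We still have $dF=\id$, and the new $\xi_j$ are pairwise non-proportional.

The $r$-jet of $F$ has changed by an arbitrarily small amount. Remove the errors as in the first paragraph, successively in degrees $3,\dots,r+1$, again with fixed cutoffs. Since $(r+1)$-spanning holds uniformly near the original data, the required polynomials $u_j$ are arbitrarily small. This restores order $r$.
\end{proof}

\section{Passing from infinite order to an open set}\label{s9}

The proof of Theorem \ref{t3} uses a real form of Ritt's theorem on analytic zeros of differential ideals, in the spirit of \cite{Si}. We first recall the classical facts needed; see \cite[Chapters VIII and IX]{Ri}, \cite{Ro} and \cite{Le}.

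Let $y=(y_1,\dots,y_M)$ be unknown functions of $u\in\R^p$. Rank the derivatives $\del^\gamma y_i$ first by $|\gamma|$, then lexicographically by $\gamma$, and then by $i$. A prime differential ideal $\mathfrak p$ of real differential polynomials has a finite characteristic set $\mathcal A$. Let $H$ be the product of its initials and separants.
\begin{itemize}
\item We have $H\notin\mathfrak p$. For each $P\in\mathfrak p$, some $H^sP$ lies in the differential ideal generated by $\mathcal A$.
\item (Riquier's existence theorem.) Let $k$ be at least the order of $\mathcal A$. Suppose that a $k$-jet satisfies $H\ne0$ and all the equations $\del^\gamma A=0$, $A\in\mathcal A$, of order at most $k$. Then it extends to a convergent power series solution of $\mathcal A$.
\end{itemize}
The extension is obtained by setting the parametric derivatives of order greater than $k$ equal to zero and solving for the others. These are rational operations, so a real jet gives a real solution.

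\begin{lemma}\label{ritt}
Consider finitely many equations $P_a(y,\del y)=0$ and strict inequalities $G_b(y,\del y)>0$, where $P_a$ and $G_b$ are real polynomials. Suppose that for every $n$ there is a smooth germ $y^{(n)}$ which satisfies the inequalities at $u=0$, and the equations up to $O(|u|^n)$. Then the system has a real analytic solution near $0$.
\end{lemma}

\begin{proof}
Let $\R^*$ be a nonprincipal ultrapower of $\R$. The Taylor coefficients of the $y^{(n)}$ define formal series $y^*$ over $\R^*$. These solve the equations exactly, and each $G_b(y^*,\del y^*)$ has positive constant term. Order $\R^*[[u]]$ by the sign of the lowest term in the graded lexicographic order. Its fraction field is an ordered extension of $\R$ in which $G_b(y^*,\del y^*)>0$.

The real differential polynomials that vanish on $y^*$ form a prime differential ideal $\mathfrak p$ containing the $P_a$. Take $\mathcal A$, $H$ and $k\ge1$ as above. The series $\del^\gamma y^*$, $|\gamma|\le k$, solve a finite polynomial system in our ordered field. It consists of $H\ne0$, the inequalities $G_b>0$, and the equations $\del^\gamma A=0$ of order at most $k$.

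By the Tarski--Seidenberg transfer principle this system has a real solution. Riquier's theorem extends it to a real analytic solution of $\mathcal A$. Near $0$ we have $H\ne0$ and $G_b>0$. So this solution annihilates $\mathfrak p$, and in particular each $P_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The implications (d)$\Rightarrow$(c) and (b)$\Rightarrow$(a) are trivial. For (c)$\Rightarrow$(b), take a Lebesgue density point of the zero set of $f^N-\id$. If the Taylor series there were nonzero, its leading term would keep the zero set out of an open cone near that point, which is impossible.

Assume (a). We use the following unknown functions of $u\in\R^{2\nu}$, with indices in $\Z/N$: vectors $x_j,v_j,\mathbf n_j\in\R^d$, scalars $l_j,c_j$, and symmetric $d\times d$ matrices $S_j,b_{ij}$. The equations are
\begin{gather}
|v_j|^2=|\mathbf n_j|^2=1,\qquad x_{j+1}-x_j=l_jv_j,\qquad v_{j-1}-v_j=c_j\mathbf n_j,\label{e1}\\
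\ip{\mathbf n_j}{dx_j}=0,\qquad d\mathbf n_j=S_j\,dx_j,\label{e2}\\
\ip{\mathbf n_i}{x_j-x_i}+\ip{b_{ij}(x_j-x_i)}{x_j-x_i}=0.\label{e3}
\end{gather}
We also require that $l_j,c_j>0$, that $S_j$ and $b_{ij}$ be positive definite, that $\operatorname{rank}dx_j\ge\nu$, and that the $2$-form $d\ip{v_0}{dx_0}$ be nondegenerate. All of these conditions can be written as strict polynomial inequalities.

An $N$-periodic orbit of order $n$ gives a solution up to $O(|u|^{n+1})$, as follows. Let $u$ be coordinates on the phase space centered at the orbit. Let $x_j,v_j,l_j,c_j$, $0\le j<N$, be the data of the trajectory starting at $u$, and let $\mathbf n_j$ be the outer normal. Let $S_j$ be the shape operator, extended by the identity on the normal line. Choose a defining function $\varphi$ with positive definite Hessian on $\overline\Omega$, and put
\[
b_{ij}=\frac1{|\nabla\varphi(x_i)|}\int_0^1(1-t)\,\nabla^2\varphi\big(x_i+t(x_j-x_i)\big)\,dt .
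\]
Then \eqref{e3} is Taylor's formula. All conditions hold exactly, except for the two equations in \eqref{e1} that close the polygon. These hold up to $O(|u|^{n+1})$.

By Lemma \ref{ritt}, the system has an analytic solution on a ball. By \eqref{e2} and the rank condition, $x_j$ has constant rank $\nu$. So it is locally a submersion onto a hypersurface $\Gamma_j$, which has normal $\mathbf n_j$ and positive definite second fundamental form.

Choose $u^0$ at which every difference $x_i-x_j$ that is not identically zero is nonzero. If $x_i\equiv x_j$, the germs $\Gamma_i$ and $\Gamma_j$ coincide, and so do their normals by positivity of the curvature. Otherwise \eqref{e3} gives $\ip{\mathbf n_i}{x_j-x_i}<0$ at $u^0$. By Lemma \ref{glue} in the Appendix, some domain in $\D_d$ contains the germ of each $\Gamma_j$ at $x_j(u^0)$ in its boundary.

By \eqref{e1}, the polygons $(x_j(u))$ with $u$ near $u^0$ are $N$-periodic orbits of this domain. The form $d\ip{v_0}{dx_0}$ is the pullback of the symplectic form by the map sending $u$ to the line of the first edge. It is nondegenerate, so these lines fill an open set. This proves (d).
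\end{proof}

\begin{proof}[Proof of the Corollary]
The second assertion follows from Theorem \ref{t3}. For the first, inscribe a regular $N$-gon in the unit circle. At its vertices place mirrors tangent to the circle, with curvature $\kappa=\cos^2(\pi/N)$. By Lemma \ref{glue} they lie on the boundary of a domain in $\D_2$. Here $T=(-1)^N$, and for $y_j=(-1)^j\zeta_j$ equation \eqref{jac} becomes
\[
y_{j+1}+y_{j-1}=(4\kappa-2)y_j=2\cos(2\pi/N)\,y_j .
\]
So $dF=\id$, and for odd $N$ the $\xi_j$ are pairwise non-proportional. Lemma \ref{span}(a) and Lemma \ref{raise} with $r=1$ give order $N-2$.
\end{proof}

\appendix
\section{Completing finitely many mirrors to a convex domain}

\begin{lemma}\label{glue}
Let $\Gamma_i$ be finitely many smooth mirrors at distinct points $p_i$, with outer normals $\mathbf n_i$ and positive definite second fundamental forms. Suppose that $\ip{\mathbf n_i}{p_j-p_i}<0$ for $i\ne j$. Then some domain in $\D_d$ contains all the germs $\Gamma_i$ in its boundary.
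\end{lemma}

\begin{proof}
We use the regularized maximum, obtained by convolving $\max$ with a narrow even mollifier. Applied to functions with positive definite Hessians, it gives another such function. It equals the largest of them wherever that one exceeds the others by a prescribed small amount.

Fix $i$, and use coordinates $(w,t)$ centered at $p_i$, with $t$ along $\mathbf n_i$. Then $\Gamma_i=\{t+g(w)=0\}$, where $g=O(|w|^2)$ has positive definite Hessian. For a large constant $C$ and small $s>0$, put
\[
k(w)=Cs\Big(\sqrt{|w|^2+s^2/16}-s/2\Big).
\]
Then $k<g$ at $0$ and $k>g$ on $|w|=s$. Let $\tilde g$ be the regularized maximum of $g$ and $k$ on $|w|\le s$, and let $\tilde g=k$ elsewhere. This function has positive definite Hessian, equals $g$ near $0$, and tends to $0$ on bounded sets as $s\to0$.

Hence, for small $s$, the function $\varphi_i=e^{t+\tilde g(w)}-1$ has positive definite Hessian on $\R^d$, defines $\Gamma_i$ near $p_i$, and is negative at the other points $p_j$. Let $\varphi$ be the regularized maximum of all the $\varphi_i$ and of $|x|^2-R^2$, with $R$ large. It equals $\varphi_i$ near $p_i$, and $\{\varphi<0\}$ is the required domain.
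\end{proof}

\section*{Further questions}

The $(n+1)$-jets of $N$ mirrors have about $Nn^{d-1}$ coefficients, while symplectic $n$-jets have about $n^{2(d-1)}$, up to constant factors. This count suggests that the linear growth in Theorem \ref{t1} and the exponent in Theorem \ref{t2} are optimal. We have not proved this. By Theorem \ref{t3}, any upper bound on the order in terms of the period implies Ivrii's conjecture on $\D_d$. In particular, we ask whether $n(N)=O(N)$.

We also do not know whether the domains with a stable periodic orbit are dense in $\D_d$ for $d\ge3$. By Theorem \ref{t2}, this is equivalent to the density of domains with absolutely periodic orbits of all finite orders.

\end{document}
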